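\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{maintheorem}{Theorem}

\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[An Elementary Proof of the Multinorm Principle]{An Elementary Proof of the Multinorm Principle for Linearly Disjoint Galois Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pollio and Rapinchuk proved that two finite separable extensions of a global field satisfy the multinorm principle whenever their Galois closures are linearly disjoint. We derive this theorem by a short induction from three classical facts about cyclic extensions of prime degree: Artin reciprocity, Hasse's norm theorem and Hilbert's Theorem 90. The argument involves no tori, no duality theorems and no cohomological computations.
\end{abstract}


\maketitle

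\section{Introduction}

Throughout, $K$ denotes a global field, and its extensions are assumed to be finite and to lie in a fixed separable closure. For such an extension $L$, we write $J_L$ for the idele group and $N_{L/K}$ for the norm, both on $L^\times$ and on $J_L$. Hasse proved that $K^\times \cap N_{L/K}(J_L) = N_{L/K}(L^\times)$ if $L/K$ is cyclic, but this equality can fail already for biquadratic extensions. Its analog for a pair of extensions $L_1, L_2$ is the \emph{multinorm principle}
\begin{equation}\tag{M}\label{M}
K^\times \cap N_{L_1/K}(J_{L_1})N_{L_2/K}(J_{L_2}) = N_{L_1/K}(L_1^\times)N_{L_2/K}(L_2^\times).
\end{equation}

The early sufficient conditions for \eqref{M}, such as those of H\"urlimann \cite{Hur} and of Platonov and Rapinchuk \cite[Proposition 6.11]{PlR}, require Hasse's equality to hold for one of the two fields. Pollio and Rapinchuk \cite{PoR} then showed that it is enough for the Galois closures of $L_1$ and $L_2$ to be linearly disjoint. Their proof passes through Tate's isomorphism to the group $\hat{H}^{-3}(G,\mathbb{Z})$ of the Galois group $G$, and uses the deflation and residuation maps. Pollio \cite[\S 5]{Pol} recast it in terms of Schur multipliers.

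Another approach works with the character module of the multinorm torus. In this way Wei \cite[Corollary 2.3]{Wei} showed, for number fields, that the Galois closure needs to be taken for only one of the two extensions. Demarche and Wei \cite[Theorem 1]{DW}, building on this and on \S 5 of the journal version of \cite{PoR}, treated all global fields and any number of extensions. Theirs is the shortest earlier proof that we know. It shows that a certain subgroup of the second cohomology group of the character module vanishes, and then appeals to global duality for tori. (It also yields weak approximation, which we do not consider.) A general formula for the obstruction to \eqref{M}, in terms of representation groups, was found by Macedo \cite{Mac}.

Proofs that avoid cohomology were given in \cite[\S 4]{PoR} for two biquadratic extensions and for two extensions of the same prime degree. The purpose of this note is to give such a proof in general. It works under Wei's weaker hypothesis at no extra cost.

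\begin{maintheorem}
Let $L_1, L_2$ be finite separable extensions of a global field $K$, with Galois closures $E_1, E_2$ over $K$. Then \eqref{M} holds if $L_1 \cap E_2 = K$, and in particular if $E_1 \cap E_2 = K$.
\end{maintheorem}

The theorem follows in a few lines from the next statement, which is suited to induction.

\begin{proposition}\label{P:1}
Let $E/K$ be a finite Galois extension and $L/K$ a finite separable extension with $E \cap L = K$. Put
\[
A = N_{E/K}(J_E)N_{L/K}(J_L) \quad \text{and} \quad T = N_{E/K}(E^\times)N_{L/K}(L^\times).
\]
Then $K^\times A = J_K$ and $K^\times \cap A = T$.
\end{proposition}

The main point is to descend both equalities together along a cyclic subextension $F/K$ of $E/K$. Hasse's theorem provides an element of $F^\times$ with the required norm. Hilbert's Theorem 90 and the first equality over $F$ allow us to correct this element so that the second equality over $F$ applies to it.

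We have not seen this step in the literature, but the other ingredients are known. The use of reciprocity to write an idele as a global element times a norm from a compositum comes from the proof of \cite[Proposition 6.11]{PlR}. Passing to the fixed field of a Sylow subgroup is a standard device, applied to multinorms of prime degree in \cite[\S 4]{PoR}. The overall scheme, cyclic steps followed by a Sylow argument, is that of the usual proof of the second inequality \cite[Ch.~VII, \S 9]{CF}. Finally, the idea of solving a norm equation for $F/K$ first and a multinorm equation over $F$ afterwards appears in \cite{DW}, as a heuristic for the case of extensions that intersect in $F$.

Proposition \ref{P:1} is proved in \S 2 and the theorem in \S 3. In \S 4, which is not needed for the theorem, we apply the proposition to families of more than two fields.

\section{Proof of Proposition \ref{P:1}}

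Let $F/K$ be a cyclic extension of global fields, and let $\sigma$ generate its Galois group. We will use the following three textbook facts, and only when $[F:K]$ is prime (see \cite[Ch.~VII]{CF}, and \cite{AT} for a treatment in all characteristics).

\begin{itemize}
\item[(I)] \emph{Artin reciprocity.} If $L/K$ is a finite separable extension with $F \cap L = K$, then $N_{L/K}$ induces an isomorphism
\[
J_L/L^\times N_{FL/L}(J_{FL}) \longrightarrow J_K/K^\times N_{F/K}(J_F).
\]
Indeed, the Artin isomorphisms identify this map with the restriction $\Gal(FL/L) \to \Gal(F/K)$ \cite[Ch.~VII, 4.3 and 5.1]{CF}, which is bijective.

\smallskip

\item[(II)] \emph{Hasse's norm theorem.} $K^\times \cap N_{F/K}(J_F) = N_{F/K}(F^\times)$ \cite[Ch.~VII, \S 9]{CF}.

\smallskip

\item[(III)] \emph{Hilbert's Theorem 90 for ideles.} Every $w \in J_F$ with $N_{F/K}(w) = 1$ has the form $\sigma(t)/t$ with $t \in J_F$ \cite[Ch.~VII, \S 7]{CF}.
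\end{itemize}

Now let $E$ and $L$ be as in the proposition. Since $E/K$ is Galois and $E \cap L = K$, they are linearly disjoint over $K$. Hence, for any intermediate field $K \subset F \subset E$, the fields $E$ and $FL$ are linearly disjoint over $F$, so they satisfy the hypotheses of the proposition over $F$. We denote the corresponding groups by
\[
A_F = N_{E/F}(J_E)N_{FL/F}(J_{FL}) \quad \text{and} \quad T_F = N_{E/F}(E^\times)N_{FL/F}((FL)^\times).
\]
Thus $A_K = A$ and $T_K = T$. These groups have the following formal properties.

\begin{lemma}\label{L:1}
For any intermediate field $K \subset F \subset E$:
\begin{itemize}
\item[(a)] $N_{F/K}(A_F) \subset A$ and $N_{F/K}(T_F) \subset T$;
\item[(b)] $A \subset A_F$;
\item[(c)] if $F/K$ is Galois, then $A_F$ is stable under $\Gal(F/K)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $N_{F/K} \circ N_{E/F} = N_{E/K}$ and $N_{F/K} \circ N_{FL/F} = N_{L/K} \circ N_{FL/L}$.

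(b) For $x \in J_E$ we have $N_{E/K}(x) = N_{E/F}(\prod_\tau \tau(x))$, where $\tau$ runs through representatives of the cosets $\Gal(E/F)\tau$ in $\Gal(E/K)$. For $y \in J_L$ we have $N_{L/K}(y) = N_{FL/F}(y)$, because a $K$-basis of $L$ is also an $F$-basis of $FL$.

(c) Since $\Gal(EL/L) \simeq \Gal(E/K)$, each element of $\Gal(F/K)$ extends to an automorphism of $EL$ over $L$. This automorphism maps each of $E$, $F$ and $FL$ onto itself, and therefore commutes with $N_{E/F}$ and $N_{FL/F}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:1}]
We need to show that $J_K \subset K^\times A$ and $K^\times \cap A \subset T$, the opposite inclusions being clear. We use induction on $n = [E:K]$, for all base fields at once. If $n = 1$, then $A = J_K$ and $T = K^\times$. So let $n > 1$. By induction, every intermediate field $F \neq K$ of $E/K$ satisfies
\begin{equation}\label{E:ind}
J_F = F^\times A_F \quad \text{and} \quad F^\times \cap A_F = T_F.
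\end{equation}
By Lemma \ref{L:1}(a), it follows that
\begin{equation}\label{E:down}
N_{F/K}(J_F) \subset K^\times A \quad \text{and} \quad N_{F/K}(F^\times \cap A_F) \subset T.
\end{equation}

\smallskip

\noindent \emph{Case 1: $n$ is a power of a prime $p$.} Then $\Gal(E/K)$ has a normal subgroup of index $p$. Let $F$ be its fixed field, and let $\sigma$ generate $\Gal(F/K)$. The surjectivity in (I), combined with \eqref{E:down}, gives
\[
J_K = K^\times N_{F/K}(J_F) N_{L/K}(J_L) \subset K^\times A.
\]

Next, let $a \in K^\times \cap A$, say $a = N_{E/K}(x)N_{L/K}(y)$ with $x \in J_E$ and $y \in J_L$. As $F \subset E$, the idele $N_{L/K}(y) = aN_{E/K}(x)^{-1}$ lies in $K^\times N_{F/K}(J_F)$. So the injectivity in (I) shows that $y = \ell N_{FL/L}(z)$ with $\ell \in L^\times$ and $z \in J_{FL}$. After dividing $a$ by $N_{L/K}(\ell) \in T$, we may assume that
\[
a = N_{F/K}(u), \quad \text{where} \quad u = N_{E/F}(x)N_{FL/F}(z) \in A_F.
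\]
By (II), we also have $a = N_{F/K}(b)$ for some $b \in F^\times$, and then by (III),
\[
b = u \cdot \frac{\sigma(t)}{t} \quad \text{for some } t \in J_F.
\]
Using \eqref{E:ind}, write $t = cv$ with $c \in F^\times$ and $v \in A_F$, and consider
\[
b' = b \cdot \frac{c}{\sigma(c)} = u \cdot \frac{\sigma(v)}{v}.
\]
The first expression shows that $b' \in F^\times$ and $N_{F/K}(b') = a$. The second shows, by Lemma \ref{L:1}(c), that $b' \in A_F$. Hence $a \in T$ by \eqref{E:down}.

\smallskip

\noindent \emph{Case 2: $n$ is not a prime power.} Let $p$ be a prime divisor of $n$, let $F$ be the fixed field of a Sylow $p$-subgroup of $\Gal(E/K)$, and put $d_p = [F:K]$. Then $F \neq K$, so \eqref{E:down} applies. Let $x \in J_K$ and $a \in K^\times \cap A$. By Lemma \ref{L:1}(b) we have $a \in F^\times \cap A_F$, and therefore
\[
x^{d_p} = N_{F/K}(x) \in K^\times A \quad \text{and} \quad a^{d_p} = N_{F/K}(a) \in T.
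\]
Each $d_p$ divides $n$ and is prime to $p$, so the greatest common divisor of the $d_p$ is $1$. Thus $x \in K^\times A$ and $a \in T$.
\end{proof}

\section{Proof of the Main Theorem}

Take $L = L_1$ and $E = E_2$, and keep the notation of \S 2. For any intermediate field $K \subset F \subset E$, Proposition \ref{P:1} over $F$ gives $J_F = F^\times A_F$. Hence, by Lemma \ref{L:1}(a),
\begin{equation}\label{E:sub}
N_{F/K}(J_F) \subset N_{F/K}(F^\times)\, A.
\end{equation}
Now let $a$ belong to the left-hand side of \eqref{M}. By \eqref{E:sub} for $F = L_2$ and the inclusion $N_{L_1/K}(J_{L_1}) \subset A$, we can write $a = N_{L_2/K}(c)\,a'$ with $c \in L_2^\times$ and $a' \in A$. Then $a' \in K^\times \cap A$, so Proposition \ref{P:1} over $K$ gives
\[
a' \in N_{L_1/K}(L_1^\times) N_{E_2/K}(E_2^\times) \subset N_{L_1/K}(L_1^\times)N_{L_2/K}(L_2^\times).
\]
Thus $a$ belongs to the right-hand side of \eqref{M}. The opposite inclusion is clear. \hfill $\Box$

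\section{Examples and Extensions}

We first illustrate the difference between the two hypotheses in the theorem.

\medskip

\noindent \textbf{Example.} Let $n \geqslant 3$, and let $p, q$ be primes with $p \nmid nq$. Take $K = \mathbb{Q}$, $L_1 = \mathbb{Q}(\sqrt[n]{p})$ and $L_2 = \mathbb{Q}(\sqrt[n]{q})$. Both Galois closures contain a primitive $n$th root of unity $\zeta_n$, so $E_1 \cap E_2 \neq \mathbb{Q}$. However, $p$ is totally ramified in $L_1$ and unramified in $E_2 = \mathbb{Q}(\sqrt[n]{q}, \zeta_n)$. Hence $L_1 \cap E_2 = \mathbb{Q}$, and \eqref{M} holds. \hfill $\Box$

\medskip

The argument of \S 3 also recovers the Hasse principle in the full generality of \cite[Theorem 1]{DW}. This includes the case of a linearly disjoint family of Galois extensions, announced in \cite[\S 4]{PoR}.

\begin{proposition}\label{P:2}
Let $L_1, \ldots, L_m$ be finite separable extensions of $K$, and let $1 \leqslant r < m$. Put $L = L_1 \cdots L_r$, and let $E$ be the Galois closure of $L_{r+1} \cdots L_m$ over $K$. If $E \cap L = K$, then
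\[
K^\times \cap \prod_{i=1}^m N_{L_i/K}(J_{L_i}) = \prod_{i=1}^m N_{L_i/K}(L_i^\times).
\]
\end{proposition}

\begin{proof}
Let $A$ and $T$ be as in Proposition \ref{P:1}. We claim that
\[
N_{L_i/K}(J_{L_i}) \subset N_{L_i/K}(L_i^\times)\, A \quad \text{for all } i.
\]
For $i > r$ this is \eqref{E:sub}. For $i \leqslant r$, the extension $EL_i/L_i$ is Galois and linearly disjoint from $L/L_i$, so Proposition \ref{P:1} over $L_i$ gives
\[
J_{L_i} = L_i^\times N_{EL_i/L_i}(J_{EL_i}) N_{L/L_i}(J_L).
\]
Applying $N_{L_i/K}$ proves the claim. Consequently, the left-hand side of the required equality is contained in $(K^\times \cap A)\prod_i N_{L_i/K}(L_i^\times)$. It remains to note that
\[
K^\times \cap A = T \subset N_{L_1/K}(L_1^\times)N_{L_m/K}(L_m^\times). \qedhere
\]
\end{proof}

\end{document}
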